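\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ray}{\mathrm{ray}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Stability of CMFD acceleration]{Stability of coarse mesh finite
difference acceleration: heterogeneous media and arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coarse mesh finite difference (CMFD) acceleration is a standard tool for
solving the neutron transport equation. The iteration can diverge, and the
usual remedy is to add artificial diffusion. The resulting methods, in
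particular the partial current variant pCMFD, are considered unconditionally
stable on the basis of Fourier analysis for model problems. We settle the
question of linear stability for one-speed problems with isotropic scattering.
We prove that pCMFD can diverge in a homogeneous slab. For arbitrary slabs, and
for rectilinear meshes with constant total cross section, we find the exact
amount of artificial diffusion that is needed: the constant $1/4$ of pCMFD has
to be raised to an explicit number just below $1/3$. For heterogeneous media in
two and three dimensions, no local choice of coefficients is always stable. We
then give coefficients, computed by one extra sweep, for which the linear form
of CMFD converges for every medium, mesh, source and initial guess. For bounded
contrast and regular cells, the rate is independent of the size of the domain
and of the scattering ratio.
\end{abstract}

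\maketitle

\section{Introduction}

Particle transport calculations require the repeated solution of problems of
the form
\begin{equation}\label{eq:pde}
\begin{array}{rcll}
\omega\cdot\nabla\psi+\sigma\psi&=&\sigma_s\phi+q\quad&
 \text{in }\Omega\times S^2,\\
\psi&=&\psi_{\rm in}&\text{on the inflow boundary},
\end{array}
\end{equation}
where the scalar flux $\phi$ is the average of $\psi$ over the directions
$\omega$. If $\phi$ on the right-hand side is taken from the previous iterate,
then \eqref{eq:pde} is solved by integration along rays, which is called a
\emph{sweep}. Repeated sweeps converge slowly in large domains with little
absorption \cite{AL}.

The CMFD method \cite{Smith} follows each sweep by a balance equation on a
coarse mesh, with one unknown per cell and couplings between neighbors only.
Each coarse face carries a free coefficient. It does not affect the fixed
point, but it decides whether the iteration converges. The classical choice
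diverges once the cells are a few mean free paths wide. The method pCMFD
\cite{ChoLee,Cho} treats the two partial currents through a face separately,
and has been described as unconditionally stable since its introduction. On
uniform meshes it amounts to an artificial diffusion with constant
$\theta=1/4$, and other values of $\theta$ are studied in \cite{Jarrett,Zhu}.
Further stabilizations are proposed in \cite{WangXiao,Yamamoto}.

Stability of these methods is studied, following Cefus and Larsen \cite{CL},
by linearizing at a constant flux. The linearization is a coarse mesh version
of diffusion synthetic acceleration (DSA) \cite{LK}. Its Fourier symbol is then
evaluated numerically for a homogeneous medium and a uniform mesh. To our
knowledge, it has remained open which coefficients, if any, are stable for
general media and meshes. For continuous DSA and its conforming
discretizations, Schlottbom has recently proved convergence rates in
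heterogeneous slabs \cite{Sch1} and in several dimensions \cite{Sch2}. There
the correction is a Galerkin projection, which excludes divergence from the
outset. This is not so for CMFD, whose corrections are piecewise constant.

We answer the stability question here in three parts. Theorem~\ref{thm:main}
gives coefficients that are stable for all cross sections and all coarse
meshes, together with a convergence rate. Theorem~\ref{thm:sharp} gives the
exact threshold for $\theta$ in slabs and on rectilinear meshes; it shows that
pCMFD is not unconditionally stable. Theorem~\ref{thm:void} shows that in
several dimensions the coefficients must in general be nonlocal. The
convergence results are global for the linear form of CMFD. For the nonlinear
form they are local, near the constant flux.

Section~\ref{sec:cmfd} describes both forms of CMFD and derives a stability
criterion. Section~\ref{sec:conv} contains the convergence results, and
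Section~\ref{sec:ex} two examples of divergence. Two technical lemmas are
proved in the appendix.

\section{The CMFD method}\label{sec:cmfd}

\subsection{Notation}
Let $\Omega\subset\R^d$, $d\in\{1,2,3\}$, be a bounded open convex polytope.
Directions range over $S^2$ with the normalized measure $d\omega$, and
$\omega'\in\R^d$ consists of the first $d$ components of $\omega$. The cross
sections are bounded and measurable, with $0\le\sigma_s\le\sigma$ and
$\sigma_s\not\equiv0$, and $\sigma_a:=\sigma-\sigma_s$. Voids are allowed for
$d\ge2$. In a slab they play no role, and for $d=1$ we assume $\inf\sigma>0$.
The data $q$ and $\psi_{\rm in}$ are bounded and nonnegative. Outside $\Omega$
we extend $\sigma$ by one and all fluxes by zero. We write
$\langle\cdot,\cdot\rangle$ and $\norm{\cdot}_0$ for the unweighted $L^2$
product and norm, and use the unitary Fourier transform.

Oriented lines $x(t)=y+t\omega'$, $y\perp\omega'$, carry the measure
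$d\ell=|\omega'|\,dy\,d\omega$. Then $\int f\,dx=\iint f(x(t))\,dt\,d\ell$.
For the lines that cross a flat surface $e$ with normal $n$ we have
$d\ell=|\omega'\cdot n|\,dS\,d\omega$, with total measure $|e|/2$. On each
line we use the optical coordinate $\tau=\int\sigma\,dt$.

Let $Ks$ be the scalar flux in $\Omega$ produced by a sweep with source $s$ and
no inflow. The kernel of $K$ is symmetric, nonnegative and weakly singular, so
$K$ is compact on $L^2(\Omega)$. Averaging over the two orientations of a line
gives the kernel $\half e^{-|\tau-\tau'|}$ of $(1-\partial_\tau^2)^{-1}$. Hence,
for $z\in L^2(\Omega;\sigma\,dx)$,
\begin{equation}\label{eq:lines}
\int\sigma z^2=\int\norm{z}_{L^2(d\tau)}^2\,d\ell,\qquad
\langle\sigma z,K\sigma z\rangle=
\int\langle z,(1-\partial_\tau^2)^{-1}z\rangle_{L^2(d\tau)}\,d\ell .
\end{equation}
The difference of these two forms is
\begin{equation}\label{eq:dir}
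\mathcal D(z):=\int\sigma z^2-\langle\sigma z,K\sigma z\rangle
=\frac14\int\!\!\iint e^{-|\tau-\tau'|}\big(z(\tau)-z(\tau')\big)^2
\,d\tau\,d\tau'\,d\ell .
\end{equation}
If $\sigma=1$, then $K$ is the restriction to $\Omega$ of the Fourier
multiplier $\Lambda(|k|)$, where $\Lambda(k):=\arctan(k)/k$.

Let $H=L^2(\Omega;\sigma_s\,dx)$, with product $(\cdot,\cdot)$ and norm
$\norm{\cdot}$, and set $T:=K\sigma_s$ and $A:=I-T$. The operator $T$ is compact
and self-adjoint on $H$. Taking $\sigma z=\sigma_sv$ in \eqref{eq:lines} gives
$0\le(v,Tv)<\int\sigma z^2\le\norm v^2$ for $v\ne0$, so that $\norm T<1$.
Problem \eqref{eq:pde} reads $A\phi=b$, where $b\ge0$ is the uncollided flux.
We measure errors in the norm $\norm v_A^2:=(v,Av)$.

\subsection{Coarse mesh setting}
We partition $\Omega$ into finitely many convex polytopes $\Omega_i$, $i\ge1$,
and denote the exterior by $\Omega_0$. A face $e$ is the interface between two
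cells, or a flat piece of the interface between a cell and $\Omega_0$. Let $V$
be the space of cellwise constant functions that vanish in $\Omega_0$, and let
$[\chi]_e$ be the jump of $\chi\in V$ across $e$. Given \emph{coupling
coefficients} $\kappa_e>0$, we define
\begin{equation}\label{eq:M}
M(\chi,\eta):=\sum_e\kappa_e[\chi]_e[\eta]_e+\int_\Omega\sigma_a\chi\eta,
\qquad M(\chi):=M(\chi,\chi).
\end{equation}
This form is positive definite on $V$.

On a rectilinear, that is tensor product, mesh let $\tau_-$ and $\tau_+$ be the
optical widths of the two cells at $e$ in the normal direction, with width
$\infty$ for $\Omega_0$. Artificial diffusion with constant $\theta>0$ can be
added at the faces or in the cells:
\begin{align}
\kappa_e&=|e|\Big(\theta+\frac{2}{3(\tau_-+\tau_+)}\Big)
&&\text{(face rule)},\label{eq:face}\\
\kappa_e&=\frac{|e|}{R_\theta(\tau_-)+R_\theta(\tau_+)},\quad
R_\theta(\tau):=\Big(2\theta+\frac2{3\tau}\Big)^{-1}
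&&\text{(cell rule)}.\label{eq:cell}
\end{align}
The cell rule replaces the diffusion coefficient $1/(3\sigma)$ of a cell of
width $h$ by $1/(3\sigma)+\theta h$, as in \cite{Zhu}. The two rules agree at
interior faces with $\tau_-=\tau_+$.

\subsection{Nonlinear formulation}
A sweep with the iterate $\phi^n$ produces $\phi^{n+1/2}=T\phi^n+b$, its cell
averages $\Phi_i$, and the partial currents $J_{ij}$ from $\Omega_i$ to
$\Omega_j$ through each face. A CMFD method assigns to each face two numbers
$\alpha_{ij}$ and $\alpha_{ji}$ with
\begin{equation}\label{eq:cons}
\alpha_{ij}-\alpha_{ji}=J_{ij}-J_{ji}.
\end{equation}
They are smooth functions of the currents and of finitely many integrals of
$\phi^{n+1/2}$. One then finds a cellwise constant $f$, with $f_0=1$, such that
\begin{equation}\label{eq:nonlin}
\sum_{e\subset\partial\Omega_i}(\alpha_{ij}f_i-\alpha_{ji}f_j)
+f_i\int_{\Omega_i}\sigma_a\phi^{n+1/2}=\int_{\Omega_i}q ,
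\end{equation}
and sets $\phi^{n+1}=f\phi^{n+1/2}$. We write $f=1+\delta$ and subtract the
particle balance of the sweep in $\Omega_i$. By \eqref{eq:cons} this gives
\begin{equation}\label{eq:delta}
\sum_{e\subset\partial\Omega_i}(\alpha_{ij}\delta_i-\alpha_{ji}\delta_j)
+\delta_i\int_{\Omega_i}\sigma_a\phi^{n+1/2}
=\int_{\Omega_i}\sigma_s(\phi^{n+1/2}-\phi^n).
\end{equation}
Thus the solution of \eqref{eq:pde} is a fixed point whenever this system is
nonsingular.

For the \emph{equilibrium data} $q=\sigma_a$, $\psi_{\rm in}=1$, the solution is
$\psi=1$ in any medium. There $J_{ij}=J_{ji}=|e|/4$, so $\alpha_{ij}$ and
$\alpha_{ji}$ have a common value. This value is the coefficient $\kappa_e$ of
the method. Any prescribed $\kappa_e$ is realized by
\begin{equation}\label{eq:p}
\alpha_{ij}=J_{ij}+\half\big(\kappa_e-|e|/4\big)(\Phi_i+\Phi_j),
\end{equation}
with $\Phi_0:=\Phi_i$ at boundary faces. The method pCMFD is \eqref{eq:p} with
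the face rule and $\theta=1/4$.

\subsection{Linearization and operator formulation}
The linear form of CMFD \cite{LK} is defined for arbitrary data by
\begin{equation}\label{eq:lin}
\begin{gathered}
\phi^{n+1/2}=T\phi^n+b,\qquad \phi^{n+1}=\phi^{n+1/2}+\delta,\\
\delta\in V,\qquad M(\delta,\chi)=(\phi^{n+1/2}-\phi^n,\chi)
\quad\forall\chi\in V .
\end{gathered}
\end{equation}
Let $P:V\to H$ be the natural map, and $S:=PM^{-1}P^*\ge0$. The error of
\eqref{eq:lin} is propagated by
\[
E:=I-(I+S)A=T-SA .
\]
This operator is compact, and self-adjoint for the product
$(v,w)_A=(Av,w)$. Its spectral radius $\rho(E)$ therefore equals $\norm E_A$.
We call the coefficients \emph{stable} if $\rho(E)<1$.

\begin{proposition}\label{prop:nonlin}
If $\rho(E)<1$, then the nonlinear iteration converges locally and
geometrically to the solution, for all data sufficiently close in $L^\infty$ to
the equilibrium data. If $\rho(E)>1$, then the equilibrium is an unstable fixed
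point of the nonlinear iteration.
\end{proposition}

\begin{proof}
The currents and integrals are continuous affine functionals of $\phi^n\in H$.
At the equilibrium the matrix in \eqref{eq:delta} is $M$, and $\delta=0$. So
the iteration is a smooth map near the equilibrium, with derivative $E$ there.
For nearby data the solution is a nearby fixed point. If $\rho(E)<1$, the
derivative at that point still has norm less than one.

If $\rho(E)>1$, split the error $A$-orthogonally into $v_++v_-$, where $v_+$
belongs to the finitely many eigenvalues of modulus greater than one. Let
$\lambda>1$ be the smallest of these moduli. In the cone
$\norm{v_-}_A\le\norm{v_+}_A$, the two parts of the next error have norms at
least $(\lambda-o(1))\norm{v_+}_A$ and at most $(1+o(1))\norm{v_+}_A$, as
$v\to0$. Hence nonzero errors in the cone stay in it and grow geometrically
until they leave a fixed ball.
\end{proof}

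The eigenvalues that cause divergence are negative. They can be detected on
the coarse space alone, by means of the forms
\[
Q_r(\chi):=\big(\chi,(I-T)(r+T)^{-1}\chi\big),\qquad r>0 .
\]

\begin{lemma}[Stability criterion]\label{lem:crit}
All eigenvalues of $E$ are at most $\norm T$. They are all $\ge-r$ if and only
if $Q_r\le M$ on $V$, and they are all $>-r$ if and only if $Q_r<M$ on
$V\setminus\{0\}$. Moreover,
\begin{equation}\label{eq:var}
Q_r(\chi)\le\int\sigma_a\chi^2+\sup_{z\in L^2(\Omega;\sigma\,dx)}F_r(\chi,z),
\end{equation}
with equality if $\sigma_s=\sigma$, where
\[
F_r(\chi,z):=(1+r)\Big(2\int\sigma\chi z-r\int\sigma z^2
-\langle\sigma z,K\sigma z\rangle\Big)-\int\sigma\chi^2 .
\]
\end{lemma}

\begin{proof}
We have $(Ev,v)_A=(Tv,v)_A-(SAv,Av)\le\norm T\norm v_A^2$. With
$B:=(r+T)A^{-1}$ and $w=Av$,
\[
(Ev,v)_A+r\norm v_A^2=((B-S)w,w).
\]
The operators $B^{-1/2}PM^{-1}P^*B^{-1/2}$ and
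$M^{-1/2}P^*B^{-1}PM^{-1/2}$ have the same nonzero eigenvalues. Hence $S\le B$
is equivalent to $P^*B^{-1}P\le M$, and likewise for strict inequalities. The
form of $P^*B^{-1}P$ is $Q_r$.

Next, $(I-T)(r+T)^{-1}=(1+r)(r+T)^{-1}-I$ gives
\[
Q_r(\chi)=(1+r)\sup_{v\in H}\big(2(\chi,v)-r\norm v^2-(v,Tv)\big)
-\int\sigma_s\chi^2 .
\]
We substitute $\sigma z=\sigma_sv$ and use $\int\sigma z^2\le\norm v^2$ to
obtain \eqref{eq:var}.
\end{proof}

Raising $\sigma_s$ inside a variational formula, as in \eqref{eq:var}, and
passing to the whole space, as in Section~\ref{sec:sharp}, are comparison steps
that were used for continuous DSA in \cite{Sch2}.

\section{A convergent CMFD method}\label{sec:conv}

\subsection{Definition of the ray coefficients}
Almost every line crosses the faces at finitely many points, with optical
coordinates $\tau_1\le\tau_2\le\cdots$. If the $a$th crossing is at $x$ and the
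line has direction $\omega$, we set
\[
N(x,\omega):=\sum_{b<a}e^{-(\tau_a-\tau_b)} .
\]
Thus $N$ is the angular flux of a sweep without sources or inflow, in which the
flux is raised by one just after each crossing of a face. The \emph{ray
coefficients} are
\begin{equation}\label{eq:ray}
\kappa_e^\ray:=\frac{|e|}4+\int_e\int_{S^2}|\omega'\cdot n|\,N(x,\omega)
\,d\omega\,dS .
\end{equation}
The integral is the sum of the two partial currents of $N$ through $e$. It is
finite, also in voids, and has to be computed only once.

In an infinite slab with cells of equal optical width $\tau$, formula
\eqref{eq:ray} gives $\half\int_0^1\mu\coth(\tau/2\mu)\,d\mu$. This behaves
like the classical coefficient $1/(3\tau)$ for thin cells, and tends to the
pCMFD value $1/4$ for thick cells. A related width-dependent coefficient was
derived from a one-dimensional transport problem in \cite{Yamamoto}. Diffusion
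coefficients obtained from an auxiliary sweep are also used in the treatment of
voids; see \cite{Hammer}.

\begin{algorithm}\label{algo}
Compute $\kappa_e=\kappa_e^\ray$ and choose $\phi^0\in H$. For $n=0,1,\dots$
compute $\phi^{n+1/2}$ and $\delta$ as in \eqref{eq:lin}, and set
$\phi^{n+1}=\max\{\phi^{n+1/2}+\delta,\,0\}$.
\end{algorithm}

A step costs one sweep and one solve with a fixed nearest neighbor matrix, and
the fluxes it produces are nonnegative. We now show that the algorithm always
converges, and estimate its rate. We then determine when the simpler rules
\eqref{eq:face} and \eqref{eq:cell} suffice.

\subsection{Analysis of the iteration}

\begin{theorem}[Convergence in arbitrary media]\label{thm:main}
Let $r_0=(\sqrt5-1)/2$.
\begin{enumerate}
\item[(i)] If $\kappa_e\ge\kappa_e^\ray$ on all faces, then the spectrum of $E$
lies in $[-r_0,\norm T]$. In particular, these coefficients are stable for all
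cross sections and all coarse meshes.
\item[(ii)] For all data and all initial guesses, Algorithm~\ref{algo}
satisfies
\[
\norm{\phi^{n+1}-\phi}_A\le\rho(E)\,\norm{\phi^n-\phi}_A .
\]
\item[(iii)] Suppose that $0<\sigma_-\le\sigma\le\sigma_+$, and that each cell
has diameter at most $h$ and contains a ball of radius $h/\gamma$. Then for
$\kappa_e=\kappa_e^\ray$,
\[
\rho(E)\le1-\frac{c}{(1+\sigma_+h)^2},
\]
where $c>0$ depends only on $\gamma$ and $\sigma_+/\sigma_-$.
\end{enumerate}
\end{theorem}

The constant in (iii) depends neither on $\Omega$ nor on $\sigma_s$. By
contrast, the rate $\norm T$ of the unaccelerated iteration tends to one for
pure scattering in large domains.

\begin{proof}
We begin with (i). By \eqref{eq:lines}, $F_r(\chi,z)$ is an integral over lines.
We obtain an upper bound by maximizing over $z\in L^2(\R;d\tau)$ on each line
separately. The maximum is the quadratic form of $\chi$ with symbol
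\[
\frac{1+r}{r+(1+k^2)^{-1}}-1=\frac{k^2}{1+r+rk^2}.
\]
On the line, $\chi$ is a step function of $\tau$ with compact support. Its
derivative consists of point masses $j_a$ at $\tau_a$, where
$|j_a|=|[\chi]_e|$ for the face $e$ of the $a$th crossing. For $r=r_0$ we have
$1+r=1/r$, so $1/(1+r+rk^2)$ is the symbol of convolution with
$\half e^{-|\tau|/r_0}$. Since $r_0<1$, the maximum satisfies
\[
\frac12\sum_{a,b}j_aj_b\,e^{-|\tau_a-\tau_b|/r_0}
\le\sum_aj_a^2\Big(\frac12+\frac12\sum_{b\ne a}e^{-|\tau_a-\tau_b|}\Big).
\]
We integrate over all lines. Reversing the orientation exchanges the terms
$b>a$ and $b<a$, so the right-hand side gives
$\sum_e\kappa_e^\ray[\chi]_e^2$. By \eqref{eq:var}, $Q_{r_0}\le M$, and
Lemma~\ref{lem:crit} yields (i).

For (ii), write $\phi^{n+1/2}+\delta=\phi_+-\phi_-$, with positive and negative
parts $\phi_\pm\ge0$. Since $A\phi=b$ and $(\phi_+,\phi_-)=0$,
\[
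\norm{\phi_+-\phi}_A^2-\norm{\phi_+-\phi_--\phi}_A^2
=-2(T\phi_++b,\phi_-)-\norm{\phi_-}_A^2\le0 .
\]
So the truncation does not increase the error $E(\phi^n-\phi)$ of the linear
step.

For (iii) we need an approximation property, which is proved in the appendix.

\begin{lemma}\label{lem:approx}
Under the assumptions of (iii), for each $v\in H$ there is $\chi\in V$ with
\[
\norm{v-\chi}^2+M(\chi)\le C(1+\sigma_+h)^2\norm v_A^2,
\]
where $C$ depends only on $\gamma$ and $\sigma_+/\sigma_-$.
\end{lemma}

Let $w=Av$ and $\delta=M^{-1}P^*w$, so that $M(\delta)=(Sw,w)$. Then
\[
\norm v_A^2=(v-\chi,w)+M(\chi,\delta)
\le\big(\norm{v-\chi}^2+M(\chi)\big)^{1/2}\,((I+S)w,w)^{1/2}.
\]
The lemma gives $((I+S)w,w)\ge C^{-1}(1+\sigma_+h)^{-2}\norm v_A^2$. As
$(Ev,v)_A=\norm v_A^2-((I+S)w,w)$, this bounds the positive eigenvalues. The
negative ones are bounded by (i).
\end{proof}

\begin{remark}[Thick cells]
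No choice of coefficients can improve the power of $h$ in (iii). Let
$\sigma=\sigma_s=1$, and let $w$ be a fixed smooth bump with mean zero, scaled
to the inner ball of a cell. Then $Sw=0$ and
$(w,Aw)\le\frac13\norm{\nabla w}_0^2\le C\gamma^2h^{-2}\norm w^2$. The Rayleigh
quotient of $E$ at $A^{-1}w$ equals
\[
1-\frac{\norm w^2}{(w,A^{-1}w)}\ge1-\frac{(w,Aw)}{\norm w^2}
\ge1-C\gamma^2h^{-2}.
\]
\end{remark}

\subsection{Sharp thresholds for artificial diffusion}\label{sec:sharp}
The thresholds are given by the constant
\begin{equation}\label{eq:theta}
\theta_0:=\frac1\pi\int_0^\infty\frac{k-\arctan k}{k^2\,(k+\arctan k)}\,dk
\approx0.164 .
\end{equation}

\begin{theorem}[Sharp thresholds]\label{thm:sharp}
Fix $d$, and consider the following class of problems. For $d=1$, the cross
section $\sigma$ and the mesh are arbitrary. For $d=2,3$, $\Omega$ is a box
with any rectilinear mesh, and $\sigma$ is a positive constant. In both cases
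$\sigma_s\le\sigma$ is arbitrary. Then the coefficients are stable if
\begin{equation}\label{eq:suff}
|e|/\kappa_e\le R_{\theta_0}(\tau_-)+R_{\theta_0}(\tau_+)
\qquad\text{on all faces}.
\end{equation}
The cell rule is stable on the whole class if and only if $\theta\ge\theta_0$,
and the face rule if and only if $\theta\ge2\theta_0$. Below these thresholds,
$E$ has an eigenvalue less than $-1$ for some problem with
$\sigma=\sigma_s=1$.
\end{theorem}

The following lemma, also proved in the appendix, shows that
$1/4<2\theta_0<1/3$. Hence pCMFD is not unconditionally stable, while the face
rule with $\theta=1/3$ is stable on the whole class. Let $g$ be defined by
\[
k^2g(k^2)=\frac{1-\Lambda(k)}{1+\Lambda(k)} .
\]

\begin{lemma}\label{lem:kernel}
There is a positive measure $\nu$ on $[1,\infty)$ such that $g(k^2)$ is the
symbol of convolution on $\R$ with
\[
G(x)=\int e^{-s|x|}\,d\nu(s),\qquad\text{and}\qquad
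\int d\nu=\theta_0,\quad\int s\,d\nu=\frac12 .
\]
The function $g$ is decreasing on $(0,\infty)$, and $0.1588<\theta_0<1/6$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may assume $\sigma=1$. For $d=1$ we use the optical depth as coordinate, and
for $d\ge2$ we rescale, which multiplies $Q_1$ and $M$ by the same factor. The
supremum of $F_1(\chi,z)$ over all $z\in L^2(\R^d)$ is
\begin{equation}\label{eq:Qinf}
Q_\infty(\chi):=\int|k|^2g(|k|^2)\,|\hat\chi|^2\,dk,
\end{equation}
and \eqref{eq:var} gives $Q_1(\chi)\le\int\sigma_a\chi^2+Q_\infty(\chi)$. To
show that \eqref{eq:suff} is sufficient, we have to prove that
\begin{equation}\label{eq:goal}
Q_\infty(\chi)<\sum_e\kappa_e[\chi]_e^2\qquad\text{for }\chi\in V\setminus\{0\}.
\end{equation}

First let $d=1$, with faces $x_a$ and signed jumps $j_a$. Then
\begin{equation}\label{eq:jumps}
Q_\infty(\chi)=\sum_{a,b}j_aj_b\,G(x_a-x_b).
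\end{equation}
Write $R=R_{\theta_0}$, and let $w_a$ be the right-hand side of \eqref{eq:suff}
at $x_a$. For $s\ge1$ we have $s>6\theta_0$, and therefore
\[
\coth\frac{s\tau}2<1+\frac2{s\tau}<1+\frac1{3\theta_0\tau}
=\frac1{2\theta_0R(\tau)} .
\]
Fix $a$. A cell whose two ends are at distances $y$ and $y+\tau$ from $x_a$
contributes to the sum $\sum_bw_be^{-s|x_a-x_b|}$ the amount
\[
R(\tau)\big(e^{-sy}+e^{-s(y+\tau)}\big)
<\frac{e^{-sy}-e^{-s(y+\tau)}}{2\theta_0}.
\]
An exterior half-line at distance $y$ contributes exactly
$e^{-sy}/(2\theta_0)$. These bounds telescope to $1/(2\theta_0)$ on each side
of $x_a$. Integration against $\nu$ gives $\sum_bw_bG(x_a-x_b)<1$. Now
$G\ge0$ and $2|j_aj_b|\le j_a^2w_b/w_a+j_b^2w_a/w_b$, so that
\begin{equation}\label{eq:schur}
Q_\infty(\chi)\le\sum_a\frac{j_a^2}{w_a}\sum_bw_b\,G(x_a-x_b)
<\sum_a\frac{j_a^2}{w_a}.
\end{equation}
With \eqref{eq:suff} this proves \eqref{eq:goal} for $d=1$.

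For $d\ge2$, monotonicity of $g$ gives
$|k|^2g(|k|^2)\le\sum_ik_i^2g(k_i^2)$. The $i$th term is the one-dimensional
form, integrated over the lines parallel to the $i$th axis. We apply
\eqref{eq:schur} on each of these lines and obtain \eqref{eq:goal}.

The cell rule with $\theta\ge\theta_0$ satisfies \eqref{eq:suff}. The face rule
with $\theta\ge2\theta_0$ gives $|e|/\kappa_e\le R(\tau_-+\tau_+)$. Since $R$
is concave with $R(0)=0$, it is subadditive, and \eqref{eq:suff} holds again.

We turn to necessity, with $\sigma_s=1$. It suffices to find a compactly
supported $\chi$ on a mesh of $\R^d$ with $M(\chi)<Q_\infty(\chi)$. Indeed, if
$\Omega$ is a large box made of cells of this mesh, then $M(\chi)$ does not
depend on $\Omega$. Moreover, $Q_1(\chi)\to Q_\infty(\chi)$ as $\Omega$
exhausts $\R^d$, by the equality case of \eqref{eq:var} and the density of
compactly supported $z$. Lemma~\ref{lem:crit} then gives an eigenvalue below
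$-1$.

Let $d=1$. For the cell rule, take cells of width $L$, and let $\chi$ be the
indicator function of one cell. As $L\to\infty$,
\[
M(\chi)=2\theta+\frac2{3L}\to2\theta,\qquad
Q_\infty(\chi)=2\theta_0-2G(L)\to2\theta_0 .
\]
For the face rule, insert a cell of width $\varepsilon$ on each side of this
cell, and let $\chi=\half$ on the two new cells. There are four jumps of size
$\half$. Lemma~\ref{lem:kernel} gives
$G(\varepsilon)\ge\theta_0-\varepsilon/2$ and $G(L)\le\theta_0e^{-L}$, so by
\eqref{eq:jumps},
\begin{equation}\label{eq:thin}
M(\chi)\le\theta+\frac2{3L},\qquad
Q_\infty(\chi)\ge2\theta_0-\frac\varepsilon2-2\theta_0e^{-L}.
\end{equation}
Thus $M(\chi)<Q_\infty(\chi)$ for suitable $L$ and $\varepsilon$ whenever
$\theta$ is below the respective threshold.

For $d\ge2$, use cells of width $W$ in the other directions, and multiply the
above $\chi$ by the indicator function of $(0,W)^{d-1}$. The product has
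coarse energy $W^{d-1}M(\chi)+O(W^{d-2})$. Its value of $Q_\infty$ is at least
$W^{d-1}Q_\infty(\chi)$, because the symbol in \eqref{eq:Qinf} increases with
$|k|$. It remains to take $W$ large.
\end{proof}

\begin{remark}[Flat source discretizations]
Suppose that the cross sections are constant on the cells of a fine mesh that
refines the coarse one. The flat source method with exact ray integration
replaces $H$ by the fine piecewise constants, and $T$ by its compression to
this subspace. Then the supremum in the proof of \eqref{eq:var} runs over fewer
functions, while $\norm v_A$ is unchanged. Therefore Theorem~\ref{thm:main} and
the stability statements of Theorem~\ref{thm:sharp} hold for every such fine
mesh.
\end{remark}

\section{Examples of divergence}\label{sec:ex}

\subsection{Effect of a nonuniform mesh}
Let $\sigma=\sigma_s=1$ in a slab with five cells of widths
\[
20,\quad 1/20,\quad 20,\quad 1/20,\quad 20 .
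\]
We show that pCMFD has an eigenvalue less than $-1$ for this problem. Let
$\chi$ take the values $0,\half,1,\half,0$. By \eqref{eq:thin} and
Lemma~\ref{lem:kernel}, $M(\chi)<0.284$ and $Q_\infty(\chi)>0.292$.

It remains to estimate the effect of the boundary. The maximizer of
$F_1(\chi,\cdot)$ on the whole line is
$z_*=\half\chi-\half\sum_aj_aG'(\cdot-x_a)$. Since $|G'(x)|\le\half e^{-|x|}$
and $\sum_a|j_a|=2$, its squared $L^2$ norm outside $\Omega$ is at most
$e^{-40}/4$. Replacing $z_*$ by its restriction to $\Omega$ lowers $F_1$ by at
most four times this amount. Hence $Q_1(\chi)>0.291>M(\chi)$, and
Lemma~\ref{lem:crit} applies. By Proposition~\ref{prop:nonlin}, the nonlinear
pCMFD iteration is unstable. The strict inequality persists if a little
absorption is added.

The cause is that the two faces of a thin cell act in series. Between two thick
cells they reduce the coupling from $1/4$ to $1/8$, which is less than
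$\theta_0$. This cannot be seen on a uniform mesh.

\subsection{Effect of void gaps}
We now let $d\in\{2,3\}$ and $\Omega=(0,L)^d$, with an integer $L>128$, and use
the mesh of unit cubes. We set $\sigma=\sigma_s=1$ where the fractional part of
$x_2$ is less than $\half$, and $\sigma=\sigma_s=0$ elsewhere. The mean cross
section of each cell is $\half$, so the cells are optically thin.

\begin{theorem}[Failure of local rules]\label{thm:void}
There are absolute constants $c,C>0$ such that, in this medium, all coupling
coefficients satisfy
\[
\rho(E)\ge\frac{c\log(L/128)}{\max_e\kappa_e}-1,
\]
while $\max_e\kappa_e^\ray\le C\log L$.
\end{theorem}

Consider any translation invariant rule that computes $\kappa_e$ from the mesh
and the cross sections within a fixed distance of $e$. In this medium it takes
finitely many values, independently of $L$, and so $\rho(E)\to\infty$ as
$L\to\infty$. This covers both rules of Section~\ref{sec:cmfd}, applied to the
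cell averages of $\sigma$, for every $\theta$. The theorem also shows that the
ray coefficients have the smallest order of growth that stability allows.

\begin{proof}
Since $Q_r(\chi)\ge\norm\chi_A^2/(1+r)$, Lemma~\ref{lem:crit} implies
\begin{equation}\label{eq:lower}
\rho(E)\ge\norm\chi_A^2/M(\chi)-1\qquad\text{for }\chi\in V\setminus\{0\}.
\end{equation}
Fix a Lipschitz function $\eta$ on $[0,1]^d$ that vanishes on the boundary and
equals $x_1$ on $[\frac14,\frac34]^d$. On the cell with center $x$, let
$\chi=\eta(x/L)$. All jumps are $O(1/L)$, so
$M(\chi)\le CL^{d-2}\max_e\kappa_e$.

We bound $\norm\chi_A^2=\mathcal D(\chi)$ from below using \eqref{eq:dir}.
Consider the lines $p+t\omega'$ for which $p\in[3L/8,5L/8]^d$ lies on the lower
side of a gap, and
\[
\omega_1\ge\half,\qquad\omega_2=\varepsilon\in(8/L,1/16).
\]
The points with $t\in(-1,0)$ lie in the layer below the gap. Those with
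$t-1/(2\varepsilon)\in(0,1)$ lie in the layer above it. Two such points are at
optical distance at most $2$. The centers of their cells lie in $[L/4,3L/4]^d$,
and differ in the first coordinate by at least
$1/(4\varepsilon)-1\ge1/(8\varepsilon)$. So the values of $\chi$ differ by at
least $1/(8\varepsilon L)$.

Here $d\ell=\varepsilon\,dp\,d\omega$, and the admissible directions have
measure at least $c\,d\varepsilon$. The points $p$ fill an area of at least
$cL^{d-1}$ on each of at least $cL$ gaps. Different gaps contribute different
pairs of points to \eqref{eq:dir}. Therefore
\[
\norm\chi_A^2\ge cL^d\int_{8/L}^{1/16}
\frac{\varepsilon\,d\varepsilon}{(\varepsilon L)^2}=cL^{d-2}\log(L/128),
\]
and \eqref{eq:lower} gives the first claim.

On any line, a parameter interval of length $1/|\omega_2|$ inside $\Omega$ has
optical length at least $\half$ and contains at most $C/|\omega_2|$ crossings.
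The whole line has at most $d(L+1)$ crossings. Hence
$N\le C\min\{L,1/|\omega_2|\}$, and integration over $\omega$ gives the second
claim.
\end{proof}

\section{Conclusion}
We reduced the stability of CMFD to an inequality between two quadratic forms
on the coarse space. In slabs, and on rectilinear meshes with constant total
cross section, it yields the exact thresholds $\theta_0$ and $2\theta_0$ for
artificial diffusion, and pCMFD lies below its threshold. In general media no
local rule is stable. The ray coefficients are stable in every medium and on
every mesh, and with them Algorithm~\ref{algo} converges globally to the
solution through nonnegative iterates.

Our arguments rely on the symmetry of the one-speed problem with isotropic
scattering. They do not cover the nonlinear iteration far from equilibrium,
multigroup coupling, or eigenvalue problems. These are natural subjects for
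further work.

\appendix
\section{Proofs of two technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
We rescale so that $\sigma_+=1$. Constants may depend on $\gamma$ and
$\sigma_-$. Let $u=K\sigma_sv$ in $\Omega$, extended by zero, and let
$s=\sigma_sv-\sigma u$. Expanding the right-hand side verifies the identity
\begin{equation}\label{eq:ident}
\norm v_A^2=\norm{v-u}^2+\int\sigma_au^2+\mathcal D(u)+\langle s,Ks\rangle ,
\end{equation}
in which all four terms are nonnegative.

We first approximate $u$ by a function in $H^1_0(\Omega)$. In \eqref{eq:dir} we
have $|\tau-\tau'|\le|t-t'|$ and $d\tau\ge\sigma_-dt$. Comparison with the case
$\sigma=1$ gives
\[
\mathcal D(u)\ge\sigma_-^2\int\big(1-\Lambda(|k|)\big)|\hat u|^2\,dk
\ge c\int\min\{1,|k|^2\}\,|\hat u|^2\,dk .
\]
Let $u_1$ be the convolution of $u$ with a fixed smooth mollifier of compact
support. By Plancherel's theorem on $\R^d$,
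\[
\norm{u-u_1}_0^2+\norm{\nabla u_1}_0^2
+\sup_{|y|\le2}\norm{u(\cdot+y)-u}_0^2\le C\mathcal D(u).
\]
Let $\Omega'$ be the set of $x\in\Omega$ with $\dist(x,\partial\Omega)<1$. By
convexity, for $x\in\Omega'$ a fixed fraction of the vectors $|y|\le2$ satisfy
$x+y\notin\Omega$. Thus $u(x)^2\le C\int_{|y|\le2}(u(x+y)-u(x))^2\,dy$. It
follows that the squared $L^2(\Omega')$ norms of $u$ and $u_1$ are at most
$C\mathcal D(u)$. The function
$\tilde u=\min\{1,\dist(\cdot,\R^d\setminus\Omega)\}\,u_1$ then lies in
$H^1_0(\Omega)$, and
\begin{equation}\label{eq:tilde}
\norm{u-\tilde u}_0^2+\norm{\nabla\tilde u}_0^2\le C\mathcal D(u).
\end{equation}

Let $\chi\in V$ consist of the cell averages $\chi_i$ of $\tilde u$. The
Poincar\'e inequality on convex cells gives
$\norm{\tilde u-\chi}_0\le h\norm{\nabla\tilde u}_0$. We also apply the
divergence theorem in $\Omega_i$ to $(x-x_i)(\tilde u-\chi_i)^2$, where $x_i$
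is the center of the inner ball. With the Poincar\'e inequality this gives
$\int_{\partial\Omega_i}(\tilde u-\chi_i)^2\le
Ch\int_{\Omega_i}|\nabla\tilde u|^2$. The trace of $\tilde u$ is single-valued
and vanishes on $\partial\Omega$, so \eqref{eq:tilde} yields
\[
\norm{u-\chi}_0^2\le C(1+h^2)\mathcal D(u),\qquad
\sum_e|e|\,[\chi]_e^2\le Ch\,\mathcal D(u).
\]

Next we bound the coefficients. The cells that meet a segment of length at most
one lie within distance $h$ of it. By comparing volumes, there are at most
$C(1+1/h)$ of them. A unit parameter interval on a line therefore contains at
most $C(1+1/h)$ crossings, and it has optical length at least $\sigma_-$.
Summing a geometric series gives $N\le C(1+1/h)$. Hence
$\kappa_e^\ray\le C|e|(1+1/h)$ and
$\sum_e\kappa_e^\ray[\chi]_e^2\le C(1+h)\mathcal D(u)$. Finally, since
$\sigma_s+\sigma_a\le1$,
\[
\norm{v-\chi}^2+\int\sigma_a\chi^2
\le2\norm{v-u}^2+2\int\sigma_au^2+2\norm{u-\chi}_0^2 .
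\]
The lemma now follows from \eqref{eq:ident}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
For $\xi\in\mathbb C\setminus(-\infty,-1]$ let
\[
p(\xi)=\int_0^1\frac{\mu^2\,d\mu}{1+\mu^2\xi},\qquad\text{so that}\qquad
1-\xi p(\xi)=\int_0^1\frac{d\mu}{1+\mu^2\xi}.
\]
The last integral equals $\Lambda(k)$ at $\xi=k^2$. Hence $g=p/(2-\xi p)$, and
this function is positive on $(-1,\infty)$. For $\IM\xi>0$ the Cauchy--Schwarz
inequality gives
\[
-\IM p=\IM\xi\int_0^1\frac{\mu^4\,d\mu}{|1+\mu^2\xi|^2}\ge|p|^2\IM\xi .
\]
Therefore $\IM(1/g)=\IM(2/p-\xi)\ge\IM\xi>0$. So $g$ is holomorphic off
$(-\infty,-1]$, is positive on $(-1,\infty)$, maps the upper half-plane to the
lower one, and tends to zero at $+\infty$. Every function with these properties
has the form $\int_{[1,\infty)}(u+\xi)^{-1}dm(u)$ with a positive measure $m$.
This is the characterization of Stieltjes functions \cite[Chapter~7]{SSV},
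applied to $g(\xi-1)$. With $u=s^2$ we obtain
\[
g(k^2)=\int_{[1,\infty)}\frac{2s}{s^2+k^2}\,d\nu(s),\qquad\nu\ge0 .
\]
This proves the formula for $G$ and the monotonicity of $g$. Integration over
$k$ gives $\int d\nu=\theta_0$. The limit $k^2g(k^2)\to1$ as $k\to\infty$ gives
$\int s\,d\nu=\half$.

It remains to bound $\theta_0$. With $y=1-\Lambda(k)\in[0,1]$ we have
$k^2g(k^2)=y/(2-y)$, and
\begin{equation}\label{eq:poly}
\frac y2+\frac{y^2}4+\frac{y^3}8\le\frac y{2-y}\le\frac{25y+8y^2+16y^3}{49}.
\end{equation}
The second inequality holds because
$(2-y)(25+8y+16y^2)=49+(4y-1)^2(1-y)$. The substitution $k=\tan t$ gives
\[
I_n:=\frac1\pi\int_0^\infty\frac{y^n}{k^2}\,dk
=\frac1\pi\int_0^{\pi/2}(1-t\cot t)^n\csc^2t\,dt .
\]
Let $\beta_n$ be the constant term, as $\varepsilon\to0$, of
$\int_\varepsilon^{\pi/2}(t\cot t)^n\csc^2t\,dt$. Then $\beta_0=0$, and
integration by parts gives
\[
\beta_{n+1}=\frac{n+1}{n+2}\Big(\beta_n-\int_0^{\pi/2}(t\cot t)^n\,dt\Big).
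\]
For $n=0,1,2$ the integrals on the right are $\pi/2$, $(\pi/2)\log2$ and
$\pi\log2-\pi^3/24$. Expanding $(1-t\cot t)^n$, we find
\[
I_1=\frac14,\qquad I_2=\frac{1-\log2}3=0.10228\ldots,\qquad
I_3=\frac38-\frac{\pi^2}{32}=0.06657\ldots .
\]
Inserting these values into \eqref{eq:poly} yields
$0.1588<\theta_0<0.1660<1/6$.
\end{proof}

\end{document}
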